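\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rw}{\mathcal{R}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Stochastic Homogenization of the G-Equation]{Stochastic Homogenization of the G-Equation in Incompressible Flows with Arbitrary Mean and No Mixing in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
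We prove almost sure homogenization of the G-equation in every bounded, Lipschitz, incompressible, space-time stationary flow with a finite range of dependence in space. The mean flow may be faster than the flame, and the correlations in time need not decay. The result holds for a general class of non-coercive Bellman equations. The main step replaces the subadditive ergodic theorem by a multiscale argument, based on the fact that a Lipschitz trajectory is almost straight at most scales.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the homogenization, in dimension $n\geq 2$, of the G-equation
\begin{equation}\label{geq}
u^\epsilon_t=\abs{Du^\epsilon}+V(\tfrac{x}{\epsilon},\tfrac{t}{\epsilon},\omega)\cdot Du^\epsilon,
\end{equation}
whose level sets model a flame front burning at unit speed in a turbulent fluid. More generally, we consider the Bellman equations
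\begin{equation}\label{introeq}
\left\{\begin{array}{ll} u^\epsilon_t=H(Du^\epsilon,\frac{x}{\epsilon},\frac{t}{\epsilon},\omega) & \textrm{on}\;\;\R^n\times(0,\infty),\\ u^\epsilon=u_0 & \textrm{on}\;\;\R^n\times\{0\},\end{array}\right.
\end{equation}
of control problems with bounded, Lipschitz coefficients in which the admissible velocities include a ball of fixed radius around a divergence-free field $V$.

The precise hypotheses are given in Section 2. The coefficients are stationary in space and time, and they have a finite range of dependence in space: their restrictions to $U\times\R$ and $U'\times\R$ are independent when $\dist(U,U')\geq 1$. There is no smallness condition on $V$ or on its mean $\E V$, and no condition on the correlations in time. In particular, the Hamiltonian need not be coercive, even on average.

We prove that there is a deterministic, convex, Lipschitz function $\Hb$ such that, almost surely and for every bounded, uniformly continuous $u_0$,
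\begin{equation}\label{introcon}
u^\epsilon\rightarrow\overline{u}\quad\textrm{locally uniformly on}\;\;\R^n\times[0,\infty)\;\;\textrm{as}\;\;\epsilon\rightarrow0,
\end{equation}
where $\overline{u}$ solves
\begin{equation}\label{eff}
\left\{\begin{array}{ll} \overline{u}_t=\Hb(D\overline{u}) & \textrm{on}\;\;\R^n\times(0,\infty),\\ \overline{u}=u_0 & \textrm{on}\;\;\R^n\times\{0\}.\end{array}\right.
\end{equation}
This is Proposition \ref{main}.

For an example in the plane, let $(y_i)$ be a Poisson process whose points carry independent uniform phases $\phi_i$, let $\varphi\geq0$ be smooth and supported in a small ball, and set
$$V=\Vb+D^\perp\psi,\qquad \psi(\cdot,t)=a\,\varphi*\frac{\sum_i\cos(\sigma t+\phi_i)\varphi(\cdot-y_i)}{1+\sum_i\varphi(\cdot-y_i)}.$$
The result applies for every wind $\Vb$, amplitude $a$ and frequency $\sigma$. It also applies, with $V=0$, to fronts $u^\epsilon_t=c(\frac{x}{\epsilon},\frac{t}{\epsilon},\omega)\abs{Du^\epsilon}$ whose speed $c$ is bounded away from zero.

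Two obstructions have restricted the theory of (\ref{geq}) in random media. First, if $\abs{\E V}\geq1$, a trajectory may be unable to hold its position or travel upstream, and the passage times to which one would apply the subadditive ergodic theorem may be infinite. Second, if $V$ depends on time, a trajectory reaches a given place at a random moment, and the medium seen from that moment need not have the stationary law. The obstructions are related, because a change of frame which removes the mean of a steady flow produces an unsteady flow with no mixing in time. Under finite range of dependence in space, we remove both.

The proof is as follows. Let $w_p(z,t)$ be the optimal reward, for the affine datum of slope $p$, over a time $t$ starting from the space-time point $z$. We define
$$\Hb(p)=\limsup_{t\rightarrow\infty}\frac{1}{t}\E w_p(0,t),$$
and show that no trajectory does better than this mean rate. Trajectories which stay in a small region are handled by a metric problem posed in a downstream direction. For the others, we use that a Lipschitz curve is almost straight at most locations and scales. There are few straight lines, and the rewards collected along a line which moves in space obey the law of large numbers. Failures of this law at different scales around a point are independent, so they are sparse around all points simultaneously. Once the mean rate is known to be an upper bound, it is nearly attained with high probability at some large scale. Oriented percolation transfers this to all larger scales.

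Stochastic homogenization of convex, coercive Hamilton-Jacobi equations goes back to Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT}, and the approach through the metric problem was developed by Armstrong and Souganidis \cite{AS}. Time-dependent media were treated, for superlinear Hamiltonians, by Kosygina and Varadhan \cite{KV} and Schwab \cite{Sc}. For linear growth, Jing, Souganidis and Tran \cite{JST} assume periodicity in either space or time.

The periodic G-equation was homogenized by Xin and Yu \cite{XY} and Cardaliaguet, Nolen and Souganidis \cite{CNS}; see \cite{XYR} for a survey. Steady random flows were considered by Nolen and Novikov \cite{NN} in the plane, and by Cardaliaguet and Souganidis \cite{CS} in all dimensions for stationary ergodic flows of small mean. (The preprint of \cite{CS} states its theorem with no restriction on the mean, but its controllability estimate assumes $\E V=0$.) Cooperman \cite{C1,C2} obtained rates for steady, mean-zero flows with finite range of dependence.

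For unsteady flows, Burago, Ivanov and Novikov \cite{BIN} proved homogenization under hypotheses which include finite range of dependence in time, and Zhang and Zlato\v{s} \cite{ZZ} under a quantitative decay of correlations in time. Feldman \cite{F} proved large-scale controllability for all space-time stationary ergodic flows with $\abs{\E V}<1$. Davini, Saona and Ziliotto \cite{DSZ} treat non-coercive, and also nonconvex, equations in finite-range media under the condition that all admissible velocities have a positive component in a fixed direction. That condition fails as soon as the flow has an eddy.

To our knowledge, the convergence (\ref{introcon}) is new both for steady flows with $\abs{\E V}\geq1$ and for general unsteady flows without mixing in time, even of mean zero. Independence in space is used throughout. We make no claim about media which are merely ergodic, and we obtain no rate.

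Several ingredients are borrowed. The controllability estimate of Section 3 is in substance that of \cite{BIN,F}; we include a short compactness proof. The variance argument of Section 5 is a version of the method of Kesten and Hammersley for superconvolutive sequences \cite{Ha}. The idea of balancing the number of points against independent events at nested scales, used in Section 6, comes from the work of Aizenman and Burchard \cite{AB} on straight runs of random curves.

Section 2 contains the notation, the hypotheses and three probabilistic tools. Controllability is proved in Section 3, and $\Hb$ is defined in Section 4. The metric problem is the subject of Section 5. We prove the upper bound in probability in Section 6 and the almost sure convergence of $w_p/t$ in Section 7. Section 8 completes the proof of homogenization, and Section 9 records two consequences.

\section{Preliminaries}

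\subsection{Notation}

Throughout, $n\geq2$. Points of space-time are written $z=(x,s)\in\R^n\times\R$, with the norm $\norm{z}=\max(\abs{x},\abs{s})$. The spatial components of $z'$, $z_i$ and $z^*$ are $x'$, $x_i$ and $x^*$. The closed balls of radius $R$ in $\R^n$ and $\R^{n+1}$ are $B_R(x)$ and $Q_R(z)$, and we omit the center when it is the origin. The operators $D$ and $\dv$ act in space.

A $\delta$-net of a set is a finite subset which comes within distance $\delta$ of each of its points. A subset of $\R^k$ of diameter $R$ has a $\delta$-net with at most $C(1+R/\delta)^k$ elements. The positive constants $C$ and $c$ are deterministic and may vary between occurrences.

\subsection{The random medium}

Fix a compact metric space $\mathcal{A}$ of controls and constants $\Lambda\geq1$ and $\rho>0$. A medium is a triple $\omega=(f,g,V)$ of continuous maps
$$f:\R^{n+1}\times\mathcal{A}\rightarrow\R^n,\qquad g:\R^{n+1}\times\mathcal{A}\rightarrow\R,\qquad V:\R^{n+1}\rightarrow\R^n,$$
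such that
\begin{equation}\label{bounds}
\abs{f}\leq\Lambda,\quad\abs{g}\leq\Lambda,\quad\textrm{and}\;\;f,g,V\;\;\textrm{are}\;\;\Lambda\textrm{-Lipschitz in}\;\;z,
\end{equation}
and
\begin{equation}\label{flow}
\dv V=0\quad\textrm{and}\quad B_\rho(V(z))\subset f(z,\mathcal{A})\quad\textrm{for every}\;\;z.
\end{equation}
These conditions imply $\abs{V}\leq\Lambda-\rho$. The set $\Omega$ of media is a Polish space under locally uniform convergence, and $\tau_z\omega=\omega(z+\cdot)$ denotes the translation by $z$.

Let $\Pb$ be a Borel probability measure on $\Omega$. For $U\subset\R^n$, let $\F(U)$ be the completion of the $\sigma$-algebra generated by the values of $f$, $g$ and $V$ at the points of $U\times\R$. All events and suprema below are defined by the existence of a controlled trajectory satisfying Borel constraints. The corresponding sets are analytic, and so they are measurable for the completed $\sigma$-algebras.

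\subsection{The assumptions}

We require that
\begin{equation}\label{stationary}
\tau_z\;\;\textrm{preserves}\;\;\Pb\;\;\textrm{for every}\;\;z\in\R^{n+1},
\end{equation}
and that
\begin{equation}\label{range}
\F(U)\;\;\textrm{and}\;\;\F(U')\;\;\textrm{are independent whenever}\;\;\dist(U,U')\geq1.
\end{equation}
By induction, the $\sigma$-algebras of any family of sets at mutual distance at least one are independent. We write $\Vb=\E V(0)$. The Hamiltonian is
\begin{equation}\label{ham}
H(p,z,\omega)=\max_{a\in\mathcal{A}}\left\{f(z,a)\cdot p+g(z,a)\right\}.
\end{equation}
The G-equation corresponds to $\mathcal{A}=B_1$, $f(z,a)=V(z)+a$, $g=0$ and $\rho=1$. Our standing hypothesis is that
\begin{equation}\label{standing}
(\ref{bounds}),\;(\ref{flow}),\;(\ref{stationary}),\;(\ref{range})\;\;\textrm{and}\;\;(\ref{ham})\;\;\textrm{hold.}
\end{equation}

This hypothesis is preserved when $\omega(x,s)$ is replaced by $\omega(x,-s)$. It is therefore equivalent to study, in place of (\ref{introeq}), the problem
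\begin{equation}\label{eq}
\left\{\begin{array}{ll} u^\epsilon_t=H(Du^\epsilon,\frac{x}{\epsilon},-\frac{t}{\epsilon},\omega) & \textrm{on}\;\;\R^n\times(0,\infty),\\ u^\epsilon=u_0 & \textrm{on}\;\;\R^n\times\{0\},\end{array}\right.
\end{equation}
whose trajectories run forward in the time of the medium.

\subsection{Three probabilistic tools}

The first tool is a consequence of the ergodic theorem.

\begin{prop}\label{ergodic}
Assume (\ref{standing}), and let $G\subset\Omega$ have positive probability. Almost surely, for all $M,\eta>0$ and all sufficiently large $t$, every ball $Q_{\eta t}(z)$ with $z\in Q_{Mt}$ contains a point $z'$ with $\tau_{z'}\omega\in G$.
\end{prop}

\begin{proof}
By (\ref{range}), spatial translations are mixing, so the action of $\Z^{n+1}$ is ergodic. By the multiparameter ergodic theorem \cite{Kr}, almost surely and for every box $P$ with rational vertices, the proportion of $z'\in\Z^{n+1}\cap tP$ with $\tau_{z'}\omega\in G$ tends to $\Pb(G)$. Given $M$ and $\eta$, there is a finite family of such boxes such that every $Q_\eta(z)$ with $z\in Q_M$ contains one of them.
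\end{proof}

The second is Hoeffding's inequality \cite{Ho}, applied to each residue class.

\begin{prop}\label{hoeffding}
Let $\xi_1,\ldots,\xi_N$ satisfy $\abs{\xi_i}\leq a$ and $\E\xi_i\leq0$, and suppose that the variables in each residue class of indices modulo $d$ are independent. Then, for each $\delta>0$,
$$\Pb(\xi_1+\cdots+\xi_N>\delta N)\leq d\exp\Big(-\frac{\delta^2N}{2a^2d^2}\Big).$$
\end{prop}

The third combines the domination theorem of Liggett, Schonmann and Stacey \cite{LSS} with the existence of a supercritical phase for oriented percolation \cite{D}.

\begin{prop}\label{percolation}
For each $d\geq1$ there exists $\pi<1$ with the following property. Suppose that each site of $\Z^2$ is open with probability at least $\pi$, and that the states of any two sets of sites at distance greater than $d$ are independent. Then, with positive probability, there is an infinite open path from the origin with steps $(1,0)$ and $(0,1)$.
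\end{prop}

\section{The Controllability Estimate}

A \emph{trajectory} is a Lipschitz curve $\gamma:[s,s']\rightarrow\R^n$, together with a measurable control $\alpha:[s,s']\rightarrow\mathcal{A}$, such that $\dot\gamma(r)=f(\gamma(r),r,\alpha(r))$ for almost every $r$. It \emph{joins} $(\gamma(s),s)$ to $(\gamma(s'),s')$, and its \emph{duration} is $s'-s$. By (\ref{flow}) and Filippov's selection lemma, every Lipschitz curve with $\abs{\dot\gamma(r)-V(\gamma(r),r)}\leq\rho$ is a trajectory for some control.

We show that, at large scales, trajectories can follow any straight line whose velocity is close to $\Vb$. The first statement is deterministic, and its constant does not depend on the Lipschitz norm of the field.

\begin{prop}\label{unit}
Assume (\ref{standing}). There exists $N_0\geq1$ with the following property. Let $\tilde V:\R^{n+1}\rightarrow\R^n$ be Lipschitz, with $\dv\tilde V=0$ and $\abs{\tilde V}\leq\Lambda-\rho$. Suppose that its average over every coordinate cube of side $1/N_0$ contained in $Q_{3\Lambda}$ is within $1/N_0$ of $\Vb$. Then, for each $v\in B_{\rho/2}(\Vb)$, there is a Lipschitz curve with
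$$\gamma(0)=0,\qquad\gamma(1)=v\qquad\textrm{and}\qquad\abs{\dot\gamma(s)-\tilde V(\gamma(s),s)}\leq\rho\;\;\textrm{for almost every}\;\;s.$$
\end{prop}

\begin{proof}
If not, there are counterexamples $V_k$ and $v_k$ for $N_0=k$. Then $V_k\rightharpoonup\Vb$ weakly-$*$ in $L^\infty(Q_{3\Lambda})$, and we may assume that $v_k\rightarrow v$. For fixed $k$, call a curve admissible if $\abs{\dot\gamma-V_k}\leq\rho$ along it. Let $\chi_k$ be the indicator of the compact set of points of $\R^n\times[0,1]$ reached from $(0,0)$ by admissible curves. It is supported in $\{\abs{y}\leq\Lambda s\}$. For $j\geq1$, define
$$U_j(y,s)=\max\left\{(1-j\abs{\gamma(0)})_+\;:\;\gamma\;\textrm{is admissible and}\;\gamma(s)=y\right\}.$$
These functions are Lipschitz by Gronwall's inequality, vanish for $\abs{y}\geq1+\Lambda$, and decrease to $\chi_k$ as $j\rightarrow\infty$. They are nondecreasing along admissible curves. Hence, almost everywhere,
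\begin{equation}\label{unit1}
\partial_sU_j+\dv(V_kU_j)=\partial_sU_j+V_k\cdot DU_j\geq\rho\abs{DU_j}.
\end{equation}

Integrating (\ref{unit1}) over $\R^n\times(0,1)$ bounds $DU_j$ in $L^1$, uniformly in $j$ and $k$. The same is then true of $\partial_sU_j$, because its integral is bounded and $\partial_sU_j\geq-\Lambda\abs{DU_j}$. Thus the $\chi_k$ are bounded in $BV(\R^n\times(0,1))$, and a subsequence converges in $L^1$ to an indicator function $\chi$. It follows that $V_k\chi_k\rightharpoonup\Vb\chi$. Passing to the limit in (\ref{unit1}), we find that, in the sense of distributions,
\begin{equation}\label{unit2}
\partial_s\chi+b\cdot D\chi\geq0\quad\textrm{for every}\;\;b\in B_\rho(\Vb).
\end{equation}

Next, let $a_k(s)=\int\chi_k(y,s)\,dy$. Integrating (\ref{unit1}), applying the Sobolev inequality and letting $j\rightarrow\infty$ gives, for $c=c(n,\rho)$ and $s<s'$,
$$a_k(s')-a_k(s)\geq c\int_s^{s'}a_k(r)^{1-1/n}\,dr.$$
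Moreover, $a_k(s)>0$ for $s>0$. Indeed, if $\gamma_0$ is the integral curve of $V_k$ from the origin, then $\gamma_0(s)+s\xi$ is admissible for all small $\xi$. Therefore $a_k(s)\geq(cs/n)^n$, and $\chi$ has Lebesgue points with value one arbitrarily close to $(0,0)$.

By (\ref{unit2}), the mollifications of $\chi$ are nondecreasing in each direction $(b,1)$ with $b\in B_\rho(\Vb)$. We conclude that $\chi=1$ almost everywhere on the cone
$$\{(y,s)\;:\;0<s<1,\;\abs{y-s\Vb}<\rho s\}.$$

Now apply the same argument to $-V_k(v_k+y,1-s)$. Along a further subsequence, the indicator of the set of points from which $(v_k,1)$ can be reached converges to one in $L^1$ on the cone
$$\{(y,s)\;:\;0<s<1,\;\abs{v-y-(1-s)\Vb}<\rho(1-s)\}.$$
Both cones contain a neighborhood of $(v/2,1/2)$. So, for large $k$, some point is reached from $(0,0)$ and leads to $(v_k,1)$. This is a contradiction.
\end{proof}

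For the rest of the paper, we set
$$K=32\Lambda/\rho\geq32.$$

\begin{prop}\label{control}
Assume (\ref{standing}). There exist events $E_\ell$, for $\ell\geq1$, satisfying
$$\Pb(\Omega\setminus E_\ell)\leq C\ell^{-2},$$
on which the following holds. Let $b\in B_{\rho/4}(\Vb)$, $\sigma\geq\sqrt\ell$ and $z\in\R^{n+1}$, and suppose that
$$z_1\in Q_{\sigma/K}(z)\cap Q_{\ell^2}\qquad\textrm{and}\qquad z_2\in Q_{\sigma/K}(z+\sigma(b,1))\cap Q_{\ell^2}.$$
Then $z_1$ is joined to $z_2$ by a trajectory of duration at most $2\sigma$ which stays within distance $\sqrt\ell$ of the segment $[x_1,x_2]$.
\end{prop}

\begin{proof}
We may assume that $\ell$ is large, and take $E_\ell=\emptyset$ otherwise. Partition $\R^{n+1}$ into a grid of cubes of side $\ell^{1/8}$. Let $E_\ell$ be the event that the average of $V$ over each grid cube meeting $Q_{2\ell^2}$ is within $1/(2N_0)$ of $\Vb$.

Cut a grid cube into $\lfloor\ell^{1/8}\rfloor$ equal slices normal to the first spatial axis. By (\ref{range}), Proposition \ref{hoeffding} applies, with $d=2$, to each component of the averages of $\pm(V-\Vb)$ over the slices. Hence
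$$\Pb(\Omega\setminus E_\ell)\leq C\ell^{2(n+1)}\exp(-c\ell^{1/8})\leq C\ell^{-2}.$$

A coordinate cube of side at least $\ell^{1/4}/N_0$ is a union of grid cubes, up to a fraction $C\ell^{-1/8}$ of its volume. Therefore, on $E_\ell$, Proposition \ref{unit} applies to $\tilde V=V(z'+h\,\cdot)$ for every $z'\in Q_{\ell^2}$ and $h\in[\ell^{1/4},2\ell^{1/4}]$.

The segment from $z_1$ to $z_2$ has duration $\sigma'\in[\sigma/2,2\sigma]$, and
$$\abs{x_2-x_1-\sigma'b}\leq4\Lambda\sigma/K\leq\rho\sigma'/4.$$
So its velocity belongs to $B_{\rho/2}(\Vb)$. Divide it into equal pieces of duration $h\in[\ell^{1/4},2\ell^{1/4}]$, and join the ends of each piece using Proposition \ref{unit}. The resulting trajectory stays within $\Lambda h\leq\sqrt\ell$ of $[x_1,x_2]$.
\end{proof}

\section{The Effective Hamiltonian}

For $p\in\R^n$, the \emph{reward} of a trajectory on $[s,s']$ is
$$\Rw_p(\gamma)=p\cdot(\gamma(s')-\gamma(s))+\int_s^{s'}g(\gamma(r),r,\alpha(r))\,dr.$$
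It is additive under concatenation, and $\abs{\Rw_p(\gamma)}\leq\Lambda_p(s'-s)$ for $\Lambda_p=\Lambda(1+\abs{p})$. Let
$$w_p(z,t)=\sup\left\{\Rw_p(\gamma)\;:\;\gamma\;\textrm{starts at}\;z\;\textrm{and has duration}\;t\right\}.$$
This function is convex in $p$, vanishes at $t=0$, and satisfies
\begin{equation}\label{wlip}
\abs{w_p(z,t)-w_p(z,t')}\leq\Lambda_p\abs{t-t'}\qquad\textrm{and}\qquad\abs{w_p(z,t)-w_{p'}(z,t)}\leq\Lambda t\abs{p-p'}.
\end{equation}
If $z$ is joined to $z'$ by a trajectory of duration $\sigma$, then concatenation and (\ref{wlip}) give
\begin{equation}\label{wjoin}
w_p(z,t)\geq w_p(z',t)-2\Lambda_p\sigma.
\end{equation}

We define
\begin{equation}\label{effham}
\Hb(p)=\limsup_{t\rightarrow\infty}\frac1t\E w_p(0,t).
\end{equation}
For $0<\eta\leq1$, we also set
$$W_{p,\eta}(z,t)=\frac1t\sup_{z'\in Q_{\eta t}(z)}w_p(z',t).$$
Since trajectories have speed at most $\Lambda$,
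\begin{equation}\label{local}
\abs{W_{p,\eta}(z,t)}\leq\Lambda_p\qquad\textrm{and}\qquad W_{p,\eta}(z,t)\;\;\textrm{is}\;\;\F(B_{2\Lambda t}(x))\textrm{-measurable.}
\end{equation}

\begin{prop}\label{properties}
Assume (\ref{standing}). The function $\Hb$ is convex and $\Lambda$-Lipschitz, and $\abs{\Hb(p)}\leq\Lambda_p$. For each $p\in\R^n$ and $0<\eta\leq1$,
$$\limsup_{t\rightarrow\infty}\E W_{p,\eta}(0,t)\leq\Hb(p)+4K\Lambda_p\eta.$$
\end{prop}

\begin{proof}
The first assertions are inherited from $w_p$. Let $\sigma=K\eta t$ and $z=-\sigma(\Vb,1)$. For large $t$ and on $E_t$, the point $z$ is joined to every point of $Q_{\eta t}$ in time at most $2\sigma$. By (\ref{wjoin}), $W_{p,\eta}(0,t)\leq t^{-1}w_p(z,t)+4K\Lambda_p\eta$ on $E_t$. Take expectations and use (\ref{stationary}).
\end{proof}

\section{The Metric Problem}

The purpose of this section is to show that trajectories which remain in a small region do not earn rewards at a rate greater than $\Hb(p)$.

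Fix $p\in\R^n$ and $\nu>\Hb(p)$. The \emph{gain} of a trajectory is its reward minus $\nu$ times its duration. Its absolute value is at most $\Lambda'=\Lambda_p+\abs{\nu}$ times the duration. Fix also a nonzero vector $b\in B_{\rho/4}(\Vb)$ and a parameter $\Gamma\geq2$. The constants $C$ in this section may depend on these choices.

For $\ell\geq1$, consider the slab
$$\Sigma_\ell=\left\{x\in\R^n\;:\;-\sqrt\ell\leq x\cdot b/\abs{b}\leq\ell\abs{b}+\sqrt\ell\right\}.$$
A \emph{crossing} of length $\ell$ and index $j$ is a trajectory which starts in $Q_{\sqrt\ell}$, stays in $\Sigma_\ell$, and ends in $Q_{\sqrt\ell}((\ell b,j))$. The index is required to be an integer with $0\leq j\leq\Gamma\ell$. Let $m_j(\ell)$ be the supremum of the gains of these crossings, with $\sup\emptyset=-\infty$. Let $\theta(\ell)$ be the smallest index which maximizes $m_j(\ell)$, and set
$$X(\ell)=\max\left\{\ell^{-1}m_{\theta(\ell)}(\ell),-\Lambda'\right\}.$$
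The variables $X(\ell)$ and $\theta(\ell)$ are $\F(\Sigma_\ell)$-measurable, and $\abs{X(\ell)}\leq2\Gamma\Lambda'$.

We now describe how to concatenate crossings. Let $K_1=K+3/\abs{b}$ and $z_1=0$, and define recursively
$$X_i=X(\ell)(\tau_{z_i}\omega),\qquad\theta_i=\theta(\ell)(\tau_{z_i}\omega),\qquad z_{i+1}=z_i+(\ell b,\theta_i)+K_1\sqrt\ell\,(b,1).$$
The slabs $x_i+\Sigma_\ell$ are deterministic and lie at mutual distance at least $\sqrt\ell$. The time component of $z_i$ takes finitely many values and is determined by the medium in the first $i-1$ slabs. By (\ref{stationary}) and (\ref{range}),
\begin{equation}\label{iid}
X_1,X_2,\ldots\;\;\textrm{are independent copies of}\;\;X(\ell).
\end{equation}

Fix $N\geq2$, let $\ell$ be large depending on $N$, and suppose that $E_\ell$ occurs. For $i\leq N$, Proposition \ref{control} joins $z_i$ to $z_i+\ell(b,1)$ within $x_i+\Sigma_\ell$, with gain at least $-\Lambda'\ell$. So the truncation in the definition of $X_i$ has no effect. Hence there are trajectories $\gamma_i$ in $x_i+\Sigma_\ell$ such that
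\begin{equation}\label{pieces}
\gamma_i\;\textrm{starts in}\;Q_{\sqrt\ell}(z_i),\;\textrm{ends in}\;Q_{\sqrt\ell}(z_i+(\ell b,\theta_i)),\;\textrm{and has gain at least}\;\ell X_i-1.
\end{equation}
Proposition \ref{control}, with $\sigma=K_1\sqrt\ell$, joins the end of each $\gamma_i$ to the start of the next. It also joins $z_0=-K_1\sqrt\ell\,(b,1)$ to the start of $\gamma_1$. Each of these connections has duration at most $2K_1\sqrt\ell$.

\begin{prop}\label{mean}
Assume (\ref{standing}). For all sufficiently large $\ell$, we have $\E X(\ell)<0$.
\end{prop}

\begin{proof}
Suppose that $\E X(\ell)\geq0$ for arbitrarily large $\ell$. Fix $N$ and, on $E_\ell$, consider the trajectory from $z_0$ which follows $\gamma_1,\ldots,\gamma_N$ and their connections. Its displacement is at least $N\ell\abs{b}/2$, so its duration is at least $T=N\ell\abs{b}/(2\Lambda)$.

Its initial part of duration $T$ consists of $\gamma_1,\ldots,\gamma_i$ for some $i\leq N$, at most one incomplete crossing, and at most $N$ connections. Therefore, on $E_\ell$,
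$$w_p(z_0,T)-\nu T\geq\ell\min_{0\leq i\leq N}(X_1+\cdots+X_i)-C\ell-CN\sqrt\ell,$$
with $C$ independent of $N$ and $\ell$. If $\E X(\ell)\geq0$, then (\ref{iid}) and Doob's inequality show that the minimum has expectation at least $-C\sqrt N$. Take expectations, divide by $T$, and let $\ell\rightarrow\infty$ along such values. This gives $\Hb(p)\geq\nu-CN^{-1/2}$, which is false for large $N$.
\end{proof}

Choose $\ell_0\geq K_1^2$ and define $\ell_{k+1}=2\ell_k+K_1\sqrt{\ell_k}$. Then $2\ell_k\leq\ell_{k+1}\leq3\ell_k$.

\begin{prop}\label{variance}
Assume (\ref{standing}). Then $\sum_k\Pb(X(\ell_k)\geq2)<\infty$.
\end{prop}

\begin{proof}
Take $\ell=\ell_k$, with $k$ large, and $N=2$ in (\ref{pieces}). On $E_\ell$, the concatenation of $\gamma_1$, the connection and $\gamma_2$ is a crossing of length $\ell_{k+1}$ and index $\lfloor\theta_1+\theta_2+K_1\sqrt\ell\rfloor$. Thus
$$X(\ell_{k+1})\geq\tfrac12(X_1+X_2)-C\ell_k^{-1/2}\quad\textrm{on}\;\;E_{\ell_k}.$$
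All these variables are uniformly bounded. By (\ref{iid}) and Proposition \ref{control},
$$\E e^{-X(\ell_{k+1})}\leq\big(\E e^{-X(\ell_k)/2}\big)^2+C\ell_k^{-1/2}=\E e^{-X(\ell_k)}-\Var\big(e^{-X(\ell_k)/2}\big)+C\ell_k^{-1/2}.$$
Summing over $k$ shows that the variances are summable. By Proposition \ref{mean} and Jensen's inequality, $\E e^{-X(\ell_k)/2}\geq1$ for large $k$. Chebyshev's inequality then gives
$$\Pb(X(\ell_k)\geq2)\leq4\Var\big(e^{-X(\ell_k)/2}\big),$$
and the claim follows.
\end{proof}

A trajectory of duration $t$ is called \emph{$\kappa$-slow} if its range in $\R^n$ has diameter at most $\kappa t$.

\begin{prop}\label{slow}
Assume (\ref{standing}). For each $p\in\R^n$ and $\mu>\Hb(p)$, there exists $\kappa\in(0,1)$ with the following property. Let $S(t,M)$ be the event that some $\kappa$-slow trajectory of duration $t$ starts in $Q_{Mt}$ and satisfies $\Rw_p(\gamma)\geq\mu t$. Then, for all $M\geq1$, $t_0>0$ and $L\geq2$,
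$$\lim_{t\rightarrow\infty}\Pb(S(t,M))=0\qquad\textrm{and}\qquad\sum_{j\geq0}\Pb(S(t_0L^j,M))<\infty.$$
\end{prop}

\begin{proof}
Take $\nu=(\Hb(p)+\mu)/2$ and $c_0=\min\{1/(2K),\abs{b}/2\}$. Choose $\kappa\in(0,1)$ so small that
\begin{equation}\label{kappa}
(\mu-\nu)\frac{c_0}{6\kappa}-2\Lambda'\geq2,
\end{equation}
and then set $\Gamma=2+c_0/\kappa$.

Let $S_0(t)$ be the event that some trajectory of duration $t$ starts in $Q_{2\kappa t}$, stays in $B_{2\kappa t}$, and has reward at least $\mu t$. Using a $\kappa t$-net of $Q_{Mt}$, we see that $\Pb(S(t,M))\leq C(M,\kappa)\Pb(S_0(t))$.

Let $\ell$ be large, and suppose that
\begin{equation}\label{window}
c_0\ell/3\leq2\kappa t\leq c_0\ell.
\end{equation}
Suppose that $E_\ell$ occurs, and that a trajectory $\gamma$ realizes the event $S_0(t)$ centered at $\frac\ell2(b,1)$. Let $s'$ be its final time. Proposition \ref{control}, with $\sigma=\ell/2$, joins the origin to the start of $\gamma$, and the end of $\gamma$ to $(\ell b,s'+\ell/2)$.

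The ball $B_{c_0\ell}(\ell b/2)$ lies in $\{0\leq x\cdot b/\abs{b}\leq\ell\abs{b}\}$, so the concatenation stays in $\Sigma_\ell$. Its duration is at most $t+2\ell\leq\Gamma\ell$. It is therefore a crossing. By (\ref{kappa}) and (\ref{window}), its gain is at least $(\mu-\nu)t-2\Lambda'\ell\geq2\ell$. Consequently,
$$\Pb(S_0(t))\leq\Pb(X(\ell)\geq2)+C\ell^{-2}.$$
For $\ell=\ell_k$, the intervals of $t$ defined by (\ref{window}) cover a half-line, and each contains at most two of the numbers $t_0L^j$. Both assertions now follow from Proposition \ref{variance}.
\end{proof}

\section{The Upper Bound in Probability}

The next proposition is the main step of the proof.

\begin{prop}\label{upperprob}
Assume (\ref{standing}). For each $p\in\R^n$ and $\mu>\Hb(p)$,
$$\lim_{t\rightarrow\infty}\Pb\left(W_{p,1}(0,t)>\mu\right)=0.$$
\end{prop}

\begin{proof}
Write $\lambda=\Hb(p)$ and fix $\delta\in(0,1)$. Let $\kappa$ and the events $S(t,M)$ be those of Proposition \ref{slow} for the rate $\lambda+\delta$. By Proposition \ref{properties}, there exist $\eta\in(0,1)$ and $h_0\geq1$ such that $W=W_{p,\eta}$ satisfies
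\begin{equation}\label{meanW}
\E W(z,h)\leq\lambda+\delta\quad\textrm{for all}\;\;z\in\R^{n+1}\;\;\textrm{and}\;\;h\geq h_0.
\end{equation}
We will choose a large integer $N$, then a large integer $J$, and finally let $t\rightarrow\infty$. The constants $C$ and $c$ do not depend on $N$, $J$ or $t$.

\emph{Step 1. Rewards along straight lines.} Let $z\in\R^{n+1}$ and $h\geq h_0$. Fix an $\eta h/3$-net of $Q_{2\Lambda Nh}(z)$ and an $\eta/(3N)$-net of $\{v\in\R^n:\kappa/4\leq\abs{v}\leq\Lambda\}$. A \emph{line} for $(z,h)$ is a sequence
$$z_i=z_0+ih(v,1),\qquad0\leq i<N,$$
with $z_0$ in the first net and $v$ in the second. There are at most $CN^{2n+1}$ lines. Let $A(z,h)$ be the event that one of them satisfies
\begin{equation}\label{abnormal}
\sum_{i\,:\,\abs{x_i-x}\geq9\Lambda h}\big(W(z_i,h)-\lambda-\delta\big)>\delta N.
\end{equation}

Set $d=\lceil20\Lambda/\kappa\rceil$. If $\abs{i-j}\geq d$, then $\abs{x_i-x_j}\geq5\Lambda h$. By (\ref{range}) and (\ref{local}), the terms of (\ref{abnormal}) in each residue class modulo $d$ are independent. Proposition \ref{hoeffding} and (\ref{meanW}) give
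\begin{equation}\label{piN}
\Pb(A(z,h))\leq\pi_N:=CN^{2n+1}e^{-cN}.
\end{equation}
Since $\abs{x_i-x}\leq3\Lambda Nh$, it also follows from (\ref{local}) that
\begin{equation}\label{annulus}
A(z,h)\in\F\big(\{y:7\Lambda h\leq\abs{y-x}\leq5\Lambda Nh\}\big).
\end{equation}

Fix $N$ so large that
\begin{equation}\label{chooseN}
N\geq8\Lambda/\kappa,\qquad N\geq10d\Lambda_p/\delta\qquad\textrm{and}\qquad4N^{n+1}\pi_N^\delta\leq1.
\end{equation}
At most $5d$ indices are omitted from (\ref{abnormal}), and each omitted term is at most $2\Lambda_p$. So, if $A(z,h)$ does not occur, every line for $(z,h)$ satisfies
\begin{equation}\label{normal}
\frac1N\sum_{i=0}^{N-1}W(z_i,h)\leq\lambda+3\delta.
\end{equation}

\emph{Step 2. The exceptional scales are sparse around every point.} Let $t_k=tN^{-k}$ for $0\leq k\leq J$, where $t$ is so large that $t_J\geq h_0$. Let $Z$ be a $t_J$-net of $Q_{2\Lambda t}$ with at most $CN^{(n+1)J}$ elements.

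For fixed $z$, the annuli in (\ref{annulus}) with $h=t_1,\ldots,t_J$ are at mutual distance at least one. Hence the events $A(z,t_1),\ldots,A(z,t_J)$ are independent. By (\ref{piN}), the probability that at least $\delta J$ of them occur is at most $2^J\pi_N^{\delta J}$. Sum over $z\in Z$ and use (\ref{chooseN}). Outside an event of probability at most $C2^{-J}$,
\begin{equation}\label{sparse}
\textrm{for each}\;z\in Z,\;\textrm{fewer than}\;\delta J\;\textrm{of the events}\;A(z,t_1),\ldots,A(z,t_J)\;\textrm{occur.}
\end{equation}
Furthermore, by Proposition \ref{slow}, with probability tending to one as $t\rightarrow\infty$,
\begin{equation}\label{noslow}
\textrm{none of the events}\;\;S(t_k,2\Lambda N^J),\;\;0\leq k<J,\;\;\textrm{occurs.}
\end{equation}

\emph{Step 3. A trajectory is straight at most scales.} Let $\gamma$ be any trajectory on an interval $[s,s+t]$ which starts in $Q_t$. Its graph lies in $Q_{2\Lambda t}$. Divide $[s,s+t)$ into $N^k$ half-open intervals of length $t_k$, which form the generation $k$. Let $v_I$ be the mean velocity of $\gamma$ on $I$. If $I$ has generation $k<J$, define
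$$\beta_I^2=\frac1N\sum_{I'}\abs{v_{I'}-v_I}^2=\frac1N\sum_{I'}\abs{v_{I'}}^2-\abs{v_I}^2,$$
where $I'$ runs over the $N$ subintervals of $I$ in the next generation. These quantities telescope, so that
$$\sum_{k=0}^{J-1}N^{-k}\sum_{I\;\textrm{of generation}\;k}\beta_I^2\leq\Lambda^2.$$

Call $I$ \emph{straight} if $\beta_I\leq\eta/(3N)$. Let $I_k(r)$ be the interval of generation $k$ containing $r$, and give the set of pairs $(r,k)\in[s,s+t)\times\{0,\ldots,J-1\}$ the uniform probability measure. If $J\geq9\Lambda^2N^2/(\eta^2\delta)$, Markov's inequality shows that
\begin{equation}\label{bent}
\textrm{the pairs}\;(r,k)\;\textrm{for which}\;I_k(r)\;\textrm{is not straight have measure at most}\;\delta.
\end{equation}
On a straight interval $I=[a,a+Nh)$, the Cauchy-Schwarz inequality gives, for $0\leq i\leq N$,
\begin{equation}\label{straight}
\abs{\gamma(a+ih)-\gamma(a)-ihv_I}\leq h\sum_{I'}\abs{v_{I'}-v_I}\leq Nh\beta_I\leq\eta h/3.
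\end{equation}

\emph{Step 4. The reward of a trajectory.} Suppose that (\ref{sparse}) and (\ref{noslow}) hold. For each $r$, let $z(r)$ be the first point of $Z$, in a fixed ordering, within distance $t_J$ of $(\gamma(r),r)$. Call $(r,k)$ \emph{good} if $I_k(r)$ is straight and $A(z(r),t_{k+1})$ does not occur. By (\ref{sparse}) and (\ref{bent}), the pairs which are not good have measure at most $2\delta$. We claim that every good pair satisfies
\begin{equation}\label{good}
\Rw_p(\gamma|_{I_k(r)})\leq(\lambda+3\delta)t_k.
\end{equation}

Write $h=t_{k+1}$ and $I=I_k(r)=[a,a+Nh)$. Suppose first that $\abs{v_I}<\kappa/4$. By (\ref{straight}) and (\ref{chooseN}), the restriction $\gamma|_I$ stays within
$$\kappa Nh/4+2\Lambda h\leq\kappa t_k/2$$
of $\gamma(a)$. It is therefore $\kappa$-slow, and (\ref{good}) follows from (\ref{noslow}).

Suppose next that $\abs{v_I}\geq\kappa/4$. The point $(\gamma(a),a)$ is within $\Lambda Nh+h\leq2\Lambda Nh$ of $z(r)$. So there is a line for $(z(r),h)$ with $\norm{z_0-(\gamma(a),a)}\leq\eta h/3$ and $\abs{v-v_I}\leq\eta/(3N)$. By (\ref{straight}),
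$$(\gamma(a+ih),a+ih)\in Q_{\eta h}(z_i)\quad\textrm{for}\;\;0\leq i<N.$$
Hence $\Rw_p(\gamma|_I)\leq h\sum_iW(z_i,h)$, and (\ref{good}) follows from (\ref{normal}).

By additivity, $\Rw_p(\gamma)/t$ is the average of $\Rw_p(\gamma|_{I_k(r)})/t_k$ over all pairs $(r,k)$. Each of these ratios is at most $\Lambda_p\leq\lambda+2\Lambda_p$. Therefore (\ref{good}) gives
$$\Rw_p(\gamma)/t\leq\lambda+(3+4\Lambda_p)\delta.$$
This holds for all trajectories of duration $t$ starting in $Q_t$. We have shown that, for every large $J$,
$$\limsup_{t\rightarrow\infty}\Pb\big(W_{p,1}(0,t)>\lambda+(3+4\Lambda_p)\delta\big)\leq C2^{-J}.$$
Let $J\rightarrow\infty$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{The Almost Sure Identification of $\Hb(p)$}

We first improve Proposition \ref{upperprob} to an almost sure bound, by means of a recursion for a high moment of the excess reward.

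\begin{prop}\label{upper}
Assume (\ref{standing}). For each $p\in\R^n$ and $M\geq1$, almost surely,
$$\limsup_{t\rightarrow\infty}\;\sup_{z\in Q_{Mt}}\frac{w_p(z,t)}{t}\leq\Hb(p).$$
\end{prop}

\begin{proof}
Fix $\mu>\Hb(p)$, and let $\kappa$ and $S(t,M)$ be as in Proposition \ref{slow}. Set $\vartheta=\kappa/(4\Lambda)$, fix an integer $L\geq28\Lambda/\kappa$, and define
$$Y(z,t)=(W_{p,1}(z,t)-\mu)_+\leq2\Lambda_p.$$
For $t\geq1$, let $Z$ be a $t$-net of $Q_{2\Lambda Lt}$ whose cardinality $\abs{Z}$ does not depend on $t$. Choose $z^*\in Z$ maximizing $Y(\cdot,t)$, and let $Y^*$ be the maximum. Call $z\in Z$ \emph{active} if $Y(z,t)>0$.

Let $\gamma$ be a trajectory of duration $Lt$ starting in $Q_{Lt}$. Divide it into $L$ pieces of duration $t$, and choose $z_i\in Z$ such that the $i$-th piece starts in $Q_t(z_i)$. We call the piece active if $z_i$ is. Then
\begin{equation}\label{excess}
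\frac{\Rw_p(\gamma)}{Lt}-\mu\leq\frac1L\sum_{i=1}^LY(z_i,t).
\end{equation}
In particular, $Y(0,Lt)\leq Y^*$.

Suppose that $S(Lt,1)$ does not occur and that every active point satisfies $\abs{x-x^*}<5\Lambda t$. We claim that then
\begin{equation}\label{contract}
Y(0,Lt)\leq(1-\vartheta)Y^*.
\end{equation}
If at least $\vartheta L$ pieces of $\gamma$ are inactive, the right side of (\ref{excess}) is at most $(1-\vartheta)Y^*$. Otherwise, every time in the domain of $\gamma$ is within $(\vartheta L+1)t$ of the initial time of an active piece. In that case $\gamma$ stays within
$$6\Lambda t+\Lambda(\vartheta L+1)t\leq\kappa Lt/2$$
of $x^*$. So it is $\kappa$-slow, and the left side of (\ref{excess}) is negative. This proves (\ref{contract}).

It follows that, for every $q\geq1$ and in all cases,
$$Y(0,Lt)^q\leq(1-\vartheta)^q\sum_{z\in Z}Y(z,t)^q+\sum_{\substack{z,z'\in Z\\ \abs{x-x'}\geq5\Lambda t}}Y(z,t)^q\mathbf{1}_{\{Y(z',t)>0\}}+(2\Lambda_p)^q\mathbf{1}_{S(Lt,1)}.$$
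By (\ref{range}) and (\ref{local}), the two factors in each term of the second sum are independent. Thus $\Phi(t)=\E[Y(0,t)^q]$ satisfies
$$\Phi(Lt)\leq\Big((1-\vartheta)^q\abs{Z}+\abs{Z}^2\,\Pb(Y(0,t)>0)\Big)\Phi(t)+(2\Lambda_p)^q\,\Pb(S(Lt,1)).$$
Choose $q$ such that $(1-\vartheta)^q\abs{Z}\leq1/4$. By Proposition \ref{upperprob}, the coefficient of $\Phi(t)$ is at most $1/2$ for large $t$. Proposition \ref{slow} then gives $\sum_j\Phi(t_0L^j)<\infty$ for every $t_0>0$.

The ball $Q_{Mt}$ is covered by a bounded number of balls $Q_t(z)$. So, for each integer $k\geq1$, the Borel-Cantelli lemma shows that, almost surely,
$$\Big(\sup_{z\in Q_{Mt}}\frac{w_p(z,t)}{t}-\mu\Big)_+\rightarrow0\quad\textrm{along the sequence}\;\;t=L^{j/k},\;\;j\rightarrow\infty.$$
Use (\ref{wlip}) for the intermediate times, and let $k\rightarrow\infty$ and $\mu\rightarrow\Hb(p)$.
\end{proof}

We turn to the lower bound. At a point of differentiability of $\Hb$, the upper bounds for nearby slopes determine the displacement of a nearly optimal trajectory. This allows such trajectories to be concatenated along a fixed lattice.

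\begin{prop}\label{lower}
Assume (\ref{standing}). If $\Hb$ is differentiable at $p$ then, for each $M\geq1$, almost surely,
$$\liminf_{T\rightarrow\infty}\;\inf_{z\in Q_{MT}}\frac{w_p(z,T)}{T}\geq\Hb(p).$$
\end{prop}

\begin{proof}
Write $\lambda=\Hb(p)$ and $v=D\Hb(p)$. By (\ref{effham}), there is a sequence $t\rightarrow\infty$ along which $\E w_p(0,t)/t\rightarrow\lambda$. In this proof, $t$ is restricted to that sequence. By Proposition \ref{upperprob}, $\E(w_p(0,t)/t-\lambda)_+\rightarrow0$. Hence $w_p(0,t)/t\rightarrow\lambda$ in $L^1(\Omega)$.

Fix $\eta\in(0,1)$ and set $\delta=\eta/(3\sqrt nK)$. Let $e_1,\ldots,e_n$ be the standard basis, and choose $h\in(0,1)$ such that, for each $i$ and both signs,
$$\Hb(p\pm he_i)\leq\lambda\pm hv\cdot e_i+h\delta.$$
With probability tending to one, $E_t$ occurs and, by Proposition \ref{upperprob},
\begin{equation}\label{slopes}
w_p(0,t)>(\lambda-h\delta)t\qquad\textrm{and}\qquad w_{p\pm he_i}(0,t)\leq(\lambda\pm hv\cdot e_i+2h\delta)t\quad\textrm{for all}\;\;i.
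\end{equation}
On this event, choose a trajectory $\gamma$ from the origin, of duration $t$, with $\Rw_p(\gamma)>(\lambda-h\delta)t$. Since $\Rw_{p\pm he_i}(\gamma)-\Rw_p(\gamma)=\pm h\gamma(t)\cdot e_i$, the inequalities (\ref{slopes}) imply
\begin{equation}\label{endpoint}
\abs{\gamma(t)-tv}\leq3\sqrt n\,\delta t=\eta t/K.
\end{equation}

Because $n\geq2$, there are $b_1,b_2\in B_{\rho/4}(\Vb)$ such that $v+\eta b_1$ and $v+\eta b_2$ are linearly independent. Set $\zeta_i=(v+\eta b_i,1+\eta)$. Let $O_t$ be the event that, for both $i=1$ and $i=2$, the origin is joined to $t\zeta_i$ by a trajectory with reward at least
$$(\lambda-3\Lambda_p\eta)(1+\eta)t.$$
By (\ref{endpoint}) and Proposition \ref{control} with $\sigma=\eta t$, the trajectory $\gamma$ can be continued to either point $t\zeta_i$. The total reward is at least $(\lambda-\eta-\Lambda_p\eta)t$, which is enough. So $\Pb(O_t)\rightarrow1$. Also, $O_t\in\F(B_{2\Lambda t})$.

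Declare $(i,j)\in\Z^2$ open if $\tau_{t(i\zeta_1+j\zeta_2)}\omega\in O_t$. The spatial components of $\zeta_1$ and $\zeta_2$ are linearly independent, so this site percolation has a range of dependence bounded independently of $t$. Fix $t$ so large that Proposition \ref{percolation} applies. Concatenating trajectories along an infinite open path, we find a constant $C_1$, depending on $t$, such that the event
$$G=\left\{w_p(0,T)\geq(\lambda-3\Lambda_p\eta)T-C_1\;\;\textrm{for all}\;\;T\geq0\right\}$$
has positive probability.

By Proposition \ref{ergodic} and the Borel-Cantelli lemma, the following holds almost surely for all large $T$. The event $E_{\lceil T\rceil}$ occurs and, for each $z\in Q_{MT}$, there exists
$$z'\in Q_{\eta T/K}(z+\eta T(\Vb,1))\quad\textrm{with}\quad\tau_{z'}\omega\in G.$$
Proposition \ref{control} joins $z$ to $z'$ in time at most $2\eta T$. By (\ref{wjoin}),
$$w_p(z,T)\geq w_p(z',T)-4\Lambda_p\eta T\geq(\lambda-7\Lambda_p\eta)T-C_1.$$
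Let $T\rightarrow\infty$, and then $\eta\rightarrow0$.
\end{proof}

\begin{prop}\label{affine}
Assume (\ref{standing}). There exists $\Omega_0\subset\Omega$ of full probability such that, for all $\omega\in\Omega_0$, $p\in\R^n$ and $M\geq1$,
$$\lim_{t\rightarrow\infty}\;\sup_{z\in Q_{Mt}}\Big|\frac{w_p(z,t)}{t}-\Hb(p)\Big|=0.$$
\end{prop}

\begin{proof}
Apply Propositions \ref{upper} and \ref{lower} for all integers $M$ and a countable dense set of points of differentiability of $\Hb$. The statement extends to every $p$ by (\ref{wlip}) and Proposition \ref{properties}.
\end{proof}

\section{The Proof of Homogenization}

For $u_0\in\BUC(\R^n)$, the problem (\ref{eq}) has a unique viscosity solution which is bounded and uniformly continuous on $\R^n\times[0,T]$ for every $T$. It is the value function of the control problem; see \cite{BCD}. For $0<h\leq t$, it satisfies
\begin{equation}\label{dpp}
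u^\epsilon(x,t)=\sup_\gamma\Big\{u^\epsilon\big(\epsilon\gamma(\tfrac{h-t}{\epsilon}),t-h\big)+\epsilon\int_{-t/\epsilon}^{(h-t)/\epsilon}g(\gamma(r),r,\alpha(r))\,dr\Big\},
\end{equation}
where $\gamma$ runs over the trajectories of duration $h/\epsilon$ starting at $(x/\epsilon,-t/\epsilon)$. The passage from affine to general data is standard, see for example \cite{DK}, and we give the argument for completeness.

\begin{prop}\label{main}
Assume (\ref{standing}). For every $\omega\in\Omega_0$ and $u_0\in\BUC(\R^n)$, the solutions of (\ref{eq}) satisfy, as $\epsilon\rightarrow0$,
$$u^\epsilon\rightarrow\overline{u}\quad\textrm{locally uniformly on}\;\;\R^n\times[0,\infty),$$
where $\overline{u}$ is the viscosity solution of (\ref{eff}) for the deterministic, convex, Lipschitz Hamiltonian (\ref{effham}).
\end{prop}

\begin{proof}
Taking $h=t$ in (\ref{dpp}) gives
$$\abs{u^\epsilon(x,t)-u_0(x)}\leq\sup_{y\in B_{\Lambda t}(x)}\abs{u_0(y)-u_0(x)}+\Lambda t.$$
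So the upper and lower half-relaxed limits $u^*$ and $u_*$ of the $u^\epsilon$ are bounded for bounded times, and both equal $u_0$ at $t=0$.

Let $\phi$ be smooth, and suppose that $u^*-\phi$ has a strict local maximum at $(x_0,t_0)$, with $t_0>0$. Along a sequence $\epsilon\rightarrow0$, there are points $(x_\epsilon,t_\epsilon)\rightarrow(x_0,t_0)$ which maximize $u^\epsilon-\phi$ over a fixed neighborhood of $(x_0,t_0)$. Set $p=D\phi(x_0,t_0)$. For small fixed $h>0$, the identity (\ref{dpp}) and Taylor's formula give
$$0\leq-h\phi_t(x_0,t_0)+\epsilon w_p\big((\tfrac{x_\epsilon}{\epsilon},-\tfrac{t_\epsilon}{\epsilon}),\tfrac h\epsilon\big)+Ch\big(h+\abs{x_\epsilon-x_0}+\abs{t_\epsilon-t_0}\big).$$
By Proposition \ref{affine}, the middle term converges to $h\Hb(p)$. Let $\epsilon\rightarrow0$, divide by $h$, and let $h\rightarrow0$. We obtain $\phi_t\leq\Hb(D\phi)$ at $(x_0,t_0)$, so $u^*$ is a subsolution of (\ref{eff}).

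At a strict local minimum of $u_*-\phi$, the same computation holds with the inequality and the sign of the error reversed. Hence $u_*$ is a supersolution. The comparison principle \cite{BCD,CIL} gives $u^*\leq\overline{u}\leq u_*$, which implies the locally uniform convergence.
\end{proof}

\section{Variations}

We return to the original direction of time, as in (\ref{introeq}). For fronts, the effective equation describes growth by a deterministic convex shape. The laminar speed may also be random.

\begin{prop}\label{fronts}
Let $c:\R^{n+1}\rightarrow\R$ and $V:\R^{n+1}\rightarrow\R^n$ be jointly stationary random fields, uniformly bounded and uniformly Lipschitz, with $c\geq\rho>0$ and $\dv V=0$. Suppose that $(c,V)$ has a finite range of dependence in space. There exists a deterministic compact convex set $\mathcal{W}\subset\R^n$ such that, almost surely and for every $u_0\in\BUC(\R^n)$, the solutions of
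$$u^\epsilon_t=c(\tfrac x\epsilon,\tfrac t\epsilon)\abs{Du^\epsilon}+V(\tfrac x\epsilon,\tfrac t\epsilon)\cdot Du^\epsilon,\qquad u^\epsilon(\cdot,0)=u_0,$$
converge locally uniformly to $\overline{u}(x,t)=\max_{v\in\mathcal{W}}u_0(x+tv)$.
\end{prop}

\begin{proof}
After a dilation of space-time, the range of dependence is at most one. Apply Proposition \ref{main} to the reflection in time of the medium with $\mathcal{A}=B_1$, $f=V+ca$ and $g=0$. Since $g=0$, the function $\Hb$ is positively one-homogeneous. It is therefore the support function of a compact convex set $\mathcal{W}$, and the stated expression for $\overline{u}$ is the Hopf-Lax formula.
\end{proof}

Finally, because the mean is unrestricted, it is enough that the medium have a finite range of dependence in some moving frame.

\begin{prop}\label{frame}
Assume (\ref{bounds}), (\ref{flow}), (\ref{stationary}) and (\ref{ham}). Suppose that, for some $b\in\R^n$, the medium $(x,s)\mapsto\omega(x+sb,s)$ satisfies (\ref{range}). Then there is a deterministic, convex, Lipschitz $\Hb$ such that, almost surely and for every $u_0\in\BUC(\R^n)$, the solutions of (\ref{introeq}) satisfy (\ref{introcon}).
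\end{prop}

\begin{proof}
The function $u^\epsilon(x+tb,t)$ solves (\ref{introeq}) for the coefficients $f+b$, $g$ and $V+b$, evaluated at $(x+sb,s)$. These satisfy (\ref{standing}) with a larger $\Lambda$. Apply Proposition \ref{main} to their reflection in time, and undo the change of variables.
\end{proof}

\end{document}
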